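\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,tabularx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{algo}{Algorithm}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\depth}{depth}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\DNR}{\textnormal{\textsc{1-DNR}}}
\newcommand{\Round}{\textnormal{\textsc{Round}}}

\title{Greedy Rounding for Single-Source Electrical Distribution Network Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution grid is operated along a spanning tree of its lines, and the choice of this tree determines how much power is dissipated on the way to the consumers.
Finding the best tree is the \textsc{Distribution Network Reconfiguration} problem.
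For one source and uniform resistances, Wallisch, Benigni, Hartmann, and Kellerhals recently obtained an $\mathcal{O}(\sqrt n)$-approximation on general graphs by randomized rounding and a coupling of random paths.

We give a simpler proof of their theorem that uses no probability.
We bound the loss of a tree in terms of two quantities, the sum of the squared demands of its branches and its demand-weighted depth.
A greedy rule that adds one leaf at a time keeps both small.
The resulting algorithm is deterministic and has approximation ratio $\sqrt{n-1}$.
\end{abstract}

\section{Introduction}

A power line dissipates energy at a rate proportional to the square of its current.
A grid operator therefore wants supply routes that are short and that share few lines.
The operator's freedom lies in deciding which lines to switch on, subject to the rule that these lines form a spanning tree.
With a single point of supply and identical lines, whose resistance we scale to one, this leads to the following problem.

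\begin{center}
\begin{minipage}{0.88\textwidth}
\textsc{Single-Source Distribution Network Reconfiguration} (\DNR) with uniform resistances\\[5pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A connected undirected graph $G=(V,E)$ on $n\ge 2$ vertices, a source $s\in V$, and a rational demand $d(v)\ge 0$ for each $v\in V\setminus\{s\}$.\\
\textbf{Solution:} & A spanning tree $T$ of $G$, rooted at $s$.\\
\textbf{Objective:} & Minimize the loss $L(T):=\sum_{v\ne s}\ell_T(v)^2$.
\end{tabularx}
\end{minipage}
\end{center}

\noindent
Here, the \emph{load} $\ell_T(v)$ is the total demand of $v$ and its descendants, that is, the current on the line between $v$ and its parent.
We write $\OPT$ for the minimum loss.

Gupta et al.~\cite{gupta} achieved the ratio $\mathcal{O}(\sqrt n)$ on grids with the source in a corner and left open how far this extends.
The main result of Wallisch et al.~\cite[Theorem~1]{wallisch} is a randomized algorithm whose expected loss is at most $\sqrt n\cdot\OPT$ on every graph.
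We are not aware of another proof of that result.

\subsection{Our contributions}

We prove the same bound by a short deterministic argument (Theorem~\ref{thm:main}).
We keep the convex relaxation of Wallisch et al.\ and replace both the rounding and its analysis.

Their analysis tracks the loss itself, which depends on how far any two supply paths run together.
To handle this, they expand the expected loss over pairs of dependent random paths and condition on the vertex where the two paths meet.
They then compare the length of the common part with the overlap of two independent copies, and couple these copies back to the original pair.
A separate induction identifies the expected loads with the fractional ones.

Our point is that overlaps never need to be measured.
The loss is at most the largest load times the sum of all loads.
The first factor depends only on how the demand is divided among the branches at the source, and the second depends only on the depths of the vertices.
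A simple potential accounts for both, and its change upon adding a leaf can be written down in one line.
The rounding analysis then consists of one induction (Lemma~\ref{lem:round}), followed by the AM--GM and Cauchy--Schwarz inequalities.
The only external result we use is that convex quadratic programs are solvable in polynomial time, which is also needed in~\cite{wallisch}.

\subsection{Related work}

\paragraph*{Network reconfiguration.}
The problem goes back to Merlin and Back~\cite{merlin}.
Khodabakhsh et al.~\cite{khodabakhsh} proved it NP-hard even when all demands and resistances equal one.
For arbitrary resistances, Gupta et al.~\cite{gupta} showed that a shortest-path tree is an $\mathcal{O}(n)$-approximation, and Ito et al.~\cite{ito} obtained sharper results for grids.
Wallisch et al.~\cite{wallisch} also prove hardness results and treat networks with several sources; we do not revisit those parts of their work.

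\paragraph*{Confluent flows and load balancing.}
After reversing all arcs, the flow along a rooted tree is \emph{confluent}: no vertex splits its outflow.
Charging the cost of such a flow to vertices instead of edges is an idea of Chen, Rajaraman, and Sundaram~\cite{meet}, from which the relaxation of~\cite{wallisch} is derived.
Chen et al.~\cite{chen} round a splittable flow to a confluent one deterministically, losing a logarithmic factor in the maximum load.
Working outward from the root while monitoring a convex function of the branch loads is an idea found there, although our rounding step and our potential are different.
Our greedy rule resembles that of Awerbuch et al.~\cite{awerbuch}, who assign each job so that the sum of squared machine loads grows as little as possible.
Comparing the best choice with a fractional average is the principle behind the method of conditional expectations~\cite{raghavan}.

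\subsection{An Engineer's Perspective}

The branches at the source are the feeders leaving a substation.
Our rule connects each consumer to the candidate bus for which the feeder's load plus a penalty for the distance to the substation is smallest.
The relaxation supplies the candidates and a forecast of the demand that is yet to be connected.
As in~\cite{gupta,wallisch}, the guarantee refers to the linearized model in which every line can be switched.

\section{Preliminaries}

Let $U:=V\setminus\{s\}$, and let $A:=\{(u,v)\mid \{u,v\}\in E,\ v\ne s\}$ contain all orientations of edges that do not enter the source.
For $f\colon A\to\mathbb{R}_{\ge0}$, the \emph{inflow} of $v\in U$ is $\fin(v):=\sum_{(u,v)\in A}f(u,v)$.
We call $f$ a \emph{flow for} $d$ if
\begin{equation}\label{eq:conservation}
  \fin(v)=d(v)+\sum_{(v,w)\in A}f(v,w)\qquad\text{for all $v\in U$.}
\end{equation}
A \emph{flow cycle} is a directed cycle all of whose arcs carry positive flow.

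By a \emph{tree} we mean a subtree $T$ of $G$ that contains $s$ and is rooted there; it need not be spanning.
Its loads and its loss are defined as above, counting only vertices of $T$.
The \emph{branches} of $T$ are the vertex sets of the components of $T-s$.
We write $B_T(w)$ for the branch containing $w$ and $\depth_T(w)$ for the number of edges between $s$ and $w$ in $T$.
For the source, $B_T(s):=\emptyset$ and $\depth_T(s)=0$.
For $B\subseteq U$, let $d(B):=\sum_{v\in B}d(v)$.

\begin{fact}[\cite{kozlov}]\label{fact:qp}
Given a convex quadratic function and a polyhedron, both with rational coefficients, an exact rational minimizer of the function over the polyhedron can be computed in polynomial time whenever a minimizer exists.
\end{fact}

\section{Single-Source Networks}

\subsection{A Greedy Approximation Algorithm}

\begin{theorem}\label{thm:main}
\DNR{} with uniform resistances admits a deterministic polynomial-time $\sqrt{n-1}$-approximation algorithm.
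\end{theorem}

We may assume that some demand is positive, as otherwise every spanning tree has loss zero.
We begin with the two quantities that stand in for the loss.
For a tree $T$, let
\[
  Q(T,d):=\sum_{B\text{ branch of }T}d(B)^2
  \qquad\text{and}\qquad
  H(T,d):=\sum_{v\in V(T)\setminus\{s\}}d(v)\depth_T(v).
\]

\begin{observation}\label{obs:product}
Every tree $T$ satisfies $L(T)\le\sqrt{Q(T,d)}\cdot H(T,d)$.
\end{observation}
\begin{proof}
Each load satisfies $\ell_T(v)\le d(B_T(v))\le\sqrt{Q(T,d)}$.
The loads sum to $H(T,d)$, because the demand of a vertex $v$ is counted in exactly $\depth_T(v)$ of them.
\end{proof}

As a lower bound on $\OPT$ we use the relaxation of~\cite{wallisch}, written in our orientation:
\begin{equation}\label{eq:qp}
  \text{minimize}\quad\sum_{v\in U}\fin(v)^2\quad\text{over all flows $f$ for $d$.}
\end{equation}
A spanning tree $T$ yields a flow with $\fin=\ell_T$ by sending $\ell_T(v)$ units to each $v\in U$ from its parent.
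Hence the minimum is at most $\OPT$.
It is attained, since every arc flow is bounded by the square root of the objective, and Fact~\ref{fact:qp} provides a minimizer.
A minimizer has no flow cycle, because reducing the flow along such a cycle would preserve~\eqref{eq:conservation} and lower the objective.

The rounding takes a parameter $\lambda>0$ and proceeds recursively.
It removes a vertex at the far end of the flow and hands its demand to the vertices that supply it.
After building a tree for the remaining instance, it takes the demand back and attaches the vertex to its cheapest supplier.

\begin{framed}
\begin{algo}[$\Round(f,d)$]\label{alg:round}
\emph{Input:} Demands $d\ge0$ and a flow $f$ for $d$ without flow cycles.
\begin{enumerate}
\item Let $S:=\{v\in U\mid \fin(v)>0\}$. If $S=\emptyset$, return the tree consisting of $s$.
\item Choose $v\in S$ with no outgoing flow, and let $W:=\{w\mid f(w,v)>0\}$.
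\item Obtain $f'$ from $f$ by setting the flow on all arcs into $v$ to zero.
Obtain $d'$ from $d$ by setting $d'(v):=0$ and $d'(w):=d(w)+f(w,v)$ for $w\in W\setminus\{s\}$.
Compute $T':=\Round(f',d')$.
\item Choose $w^*\in W$ minimizing the \emph{price}
\[
  p(w):=d\big(B_{T'}(w)\big)+\lambda\depth_{T'}(w),
\]
which refers to $d$, not $d'$. Return $T'$ with $v$ attached as a leaf to $w^*$.
\end{enumerate}
\end{algo}
\end{framed}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:round} is well defined and returns a tree $T$ with vertex set $S\cup\{s\}$ such that
\[
  Q(T,d)+2\lambda H(T,d)\le\sum_{u\in U}\big(\fin(u)^2+2\lambda \fin(u)\big).
\]
\end{lemma}

We first derive the theorem and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a minimizer $f$ of~\eqref{eq:qp}, let $x:=(\fin(u))_{u\in U}$, and run Algorithm~\ref{alg:round} with $\lambda:=\|x\|_2^2/\|x\|_1$.
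Let $T$ be the returned tree, and abbreviate $Q:=Q(T,d)$ and $H:=H(T,d)$.
Lemma~\ref{lem:round} gives $Q+2\lambda H\le3\|x\|_2^2$.
The AM--GM inequality for the three numbers $Q,\lambda H,\lambda H$ turns this into $Q\cdot(\lambda H)^2\le\|x\|_2^6$.
By Observation~\ref{obs:product} and Cauchy--Schwarz,
\[
  L(T)\le\sqrt Q\cdot H\le\frac{\|x\|_2^3}{\lambda}=\|x\|_1\|x\|_2\le\sqrt{n-1}\,\|x\|_2^2\le\sqrt{n-1}\cdot\OPT.
\]
Vertices outside $T$ have zero inflow and hence zero demand by~\eqref{eq:conservation}.
We can thus extend $T$ arbitrarily to a spanning tree without changing its loss.

The recursion has at most $n$ levels.
It only handles sums of demands and flow values, plus integer multiples of the rational number $\lambda$, so the algorithm runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $\Phi:=Q+2\lambda H$.
We use induction on $|S|$; for $S=\emptyset$, both sides are zero.

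Let $S\ne\emptyset$.
Every arc with positive flow ends in $S$ and there is no flow cycle, so some $v\in S$ has no outgoing flow.
By~\eqref{eq:conservation}, this vertex satisfies
\[
  z:=d(v)=\fin(v)=\sum_{w\in W}f(w,v)>0.
\]
At each $w\in W\setminus\{s\}$, Step~3 converts $f(w,v)$ units of outflow into demand.
Hence $f'$ is a flow for $d'$ without flow cycles.
It has inflow zero at $v$ and the same inflow as $f$ everywhere else.
By induction, $T'$ is a tree on $(S\setminus\{v\})\cup\{s\}$ with
\begin{equation}\label{eq:ih}
  \Phi(T',d')\le\sum_{u\in U\setminus\{v\}}\big(\fin(u)^2+2\lambda\fin(u)\big).
\end{equation}
Each $w\in W\setminus\{s\}$ has $\fin(w)\ge f(w,v)>0$.
Thus $W\subseteq V(T')$, and Step~4 yields a tree $T$ on $S\cup\{s\}$.

We compare two ways of adding the $z$ units of demand to the pair $(T',d)$.
The first is to spread them over $W$, which gives $(T',d')$.
This raises the demand of each branch $B$ by $\delta_B:=\sum_{w\in W\cap B}f(w,v)$, and so raises its square by at least $2d(B)\delta_B$.
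It also raises $H$ by $\sum_{w\in W}f(w,v)\depth_{T'}(w)$.
Since $p(s)=0$ and $w^*$ has minimum price, we get
\begin{equation}\label{eq:spread}
  \Phi(T',d')-\Phi(T',d)\ge2\sum_{w\in W}f(w,v)\,p(w)\ge2z\,p(w^*).
\end{equation}
The second is to place them on the new leaf $v$, which gives $(T,d)$.
This raises $Q$ by $2z\,d(B_{T'}(w^*))+z^2$ and $H$ by $z(\depth_{T'}(w^*)+1)$.
Both expressions remain valid for $w^*=s$, where $v$ forms a new branch.
Therefore,
\begin{equation}\label{eq:leaf}
  \Phi(T,d)-\Phi(T',d)=2z\,p(w^*)+z^2+2\lambda z.
\end{equation}
Together, \eqref{eq:spread} and~\eqref{eq:leaf} give $\Phi(T,d)\le\Phi(T',d')+z^2+2\lambda z$.
As $z=\fin(v)$, the claim follows from~\eqref{eq:ih}.
\end{proof}

\subsection{Limits of the Relaxation}

No analysis that uses~\eqref{eq:qp} as its only lower bound can improve Theorem~\ref{thm:main} by more than a factor of two.
This follows by lengthening the paths in an example of Gupta et al.~\cite{gupta}.

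\begin{observation}
For infinitely many $n$, there is an instance in which $\OPT$ is at least $\sqrt n/2$ times the minimum of~\eqref{eq:qp}.
\end{observation}
\begin{proof}
Join $s$ to a vertex $t$ by $k$ internally disjoint paths with $k$ inner vertices each, so that $n=k^2+2$.
Give $t$ demand one and all other vertices demand zero.
Every spanning tree has loss $k+1\ge\sqrt n$.
Sending $1/k$ units along each path has objective value $1+k^2\cdot k^{-2}=2$.
\end{proof}

\section{Outlook}

We obtained the $\sqrt n$ bound for a single source and uniform resistances from a greedy rule that looks only at branch demands and depths.
Whether a ratio of $o(\sqrt n)$ is achievable remains open, and such a ratio would require a stronger lower bound than~\eqref{eq:qp}.
It would also be interesting to find a counterpart of Observation~\ref{obs:product} that leads to a sublinear ratio for arbitrary resistances.

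\end{document}
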